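\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}

\begin{document}

\title[A short proof of well-posedness for multivalued SFDE]
{A short proof of well-posedness and regularity for multivalued
stochastic fast diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
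\keywords{stochastic fast diffusion, sign fast diffusion, stochastic
variational inequalities, Moreau--Yosida approximation, strong solutions}
\subjclass[2010]{Primary: 60H15; Secondary: 47H05, 76S05}

\begin{abstract}
We give a short proof of the theorem of Gess and R\"ockner that
stochastic fast diffusion equations with Lipschitz multiplicative noise,
the sign fast diffusion included, are well posed in $H^{-1}$ as
stochastic variational inequalities. The energy is replaced by its Moreau
envelope in $H^{-1}$, which gives an equation with Lipschitz
coefficients. One $L^2$ estimate bounds the error of this replacement and
yields both existence and uniqueness. No viscosity, Galerkin scheme or
variational existence theory is needed. The same approximation also gives
their theorem on strong solutions for linear multiplicative noise.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mcO\subseteq\R^d$ be a bounded, smooth domain and $m\in[0,1]$. We
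study the stochastic fast diffusion equation (SFDE)
\begin{equation}\label{eq:SFDE}
\begin{aligned}
dX_t&\in\Delta(|X_t|^{m-1}X_t)\,dt+B(t,X_t)\,dW_t,\\
X_0&=x_0\in L^2(\Omega;H^{-1}),
\end{aligned}
\end{equation}
with zero Dirichlet boundary conditions. For $m=0$ the nonlinearity is
the multivalued sign function. The drift is interpreted as
$-\partial\vp$, where $\vp$ is the energy
$\frac1{m+1}\int_\mcO|v|^{m+1}dx$, extended to measures if $m=0$, and the
subdifferential is taken in $H^{-1}$.

Gess and R\"ockner \cite{GR15} proved two theorems on \eqref{eq:SFDE}.
The first says that it is well posed as a stochastic variational
inequality (SVI), and that the SVI solution is the limit solution of
\cite{GT14}. The second says that for linear multiplicative noise this
solution is a (generalized) strong solution. We reprove both under the
original hypotheses, as Theorems \ref{thm:SVI} and \ref{thm:strong}.

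In \cite{GR15} the first theorem is obtained by regularizing the
nonlinearity pointwise, adding viscosity and smoothing the initial datum.
The resulting quasilinear SPDE is solved by the variational theory, and a
Galerkin argument provides the $H^1_0$ regularity that makes its solution
an admissible test process. Uniqueness requires in addition a relaxation
result for $\vp$. The later extensions \cite{N21,GRW24} follow the same
approach. The second theorem is proved with a different, three-step
approximation, whose limits are identified by a Minty type argument and
Mosco convergence.

Here both theorems come from the single equation
\begin{equation}\label{eq:intro-approx}
dX^\la_t=-\nabla\vp_\la(X^\la_t)\,dt+B(t,X^\la_t)\,dW_t,
\end{equation}
where $\vp_\la$ is the Moreau envelope of $\vp$ in $H^{-1}$. Its
coefficients are Lipschitz, so it is solved by Picard iteration. In
Section \ref{sec:SVI} we show that, for initial data in $L^2$,
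\begin{equation}\label{eq:intro-gap}
\E\int_0^T(\vp-\vp_\la)(X^\la_r)\,dr=O(\sqrt\la).
\end{equation}
The reason is that \eqref{eq:intro-approx} dissipates the $L^2$ norm even
without viscosity. Since the heat semigroup decreases $\vp$, one has
$(\nabla\vp_\la(v),v)_2\ge\la\|\nabla\vp_\la(v)\|_2^2$, and this
dissipation controls $\vp-\vp_\la$. The left hand side of
\eqref{eq:intro-gap} is the only error term in the Cauchy estimate for
$X^\la$, and also the only one in the comparison of $X^\la$ with an
arbitrary SVI solution. In Section \ref{sec:strong} we bound the effect
of linear noise on $\vp_\la$ by inserting a competitor into the minimum
that defines $\vp_\la$. No second derivative of the energy is used.

Several ingredients are known. The closest work is
\cite[Proposition 2.8]{GT16}, where Gess and T\"olle use
\eqref{eq:intro-approx} for general convex $\vp$ and obtain an SVI
solution as a weak limit point. That argument gives neither continuous
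paths nor uniqueness, and \eqref{eq:intro-gap} is what supplies them. The
Yosida approximation in $H^{-1}$, with an $L^2$ bound for the resolvent,
appears in \cite{BRR15} as an auxiliary step for an already regularized,
viscous equation. In \cite{MSS20} a Yosida approximation replaces the
Galerkin scheme for coercive equations. Lemma \ref{lem:resolvent} is a
variant of a classical argument of Br\'ezis
\cite[Th\'eor\`eme 4.4]{B73}; related arguments for SPDE are in
\cite{BR13,GT14}. The idea of proving uniqueness by testing with
approximate solutions is taken from \cite{GR15}, and the time weight in
Theorem \ref{thm:strong} goes back to \cite{B73}. For earlier work on SVI
see \cite{BR97,BDPR09,BR13}, for variational solutions when $m>0$ see
\cite{RRW07}, and for strong solutions of gradient type SPDE see
\cite{G12}.

The textbook results that we use are stated in the appendices.

\subsection{Notation}

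We write $L^p=L^p(\mcO)$, with norm $\|\cdot\|_p$ and, for $p=2$, inner
product $(\cdot,\cdot)_2$. The space $H^1_0=H^1_0(\mcO)$ is normed by
$\|\nabla\cdot\|_2$, its dual is $H:=H^{-1}$, and
$\langle\cdot,\cdot\rangle$ is their pairing. Let $(e_j)$ be an
orthonormal basis of $L^2$ with $e_j\in H^1_0$ and
$-\Delta e_j=\alpha_je_j$. For $v,w\in H$, with
$v_j:=\langle v,e_j\rangle$,
\[
(v,w)_H=\sum_j\alpha_j^{-1}v_jw_j,\qquad
\|v\|_2^2=\sum_jv_j^2,\qquad
(P_sv)_j=e^{-s\alpha_j}v_j .
\]
Here $P_s$ is the Dirichlet heat semigroup, and $\|v\|_2=\infty$ if
$v\notin L^2$. In particular, $\|\cdot\|_2$ is lower-semicontinuous on
$H$, and an $L^2$-valued map is measurable in $L^2$ if it is so in $H$.

We fix $T>0$, a probability space $(\Omega,\mcF,\PP)$ with a normal
filtration $(\mcF_t)$, and a cylindrical $(\mcF_t)$-Wiener process $W$ in
a separable Hilbert space $U$. Spaces of Hilbert--Schmidt operators are
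denoted by $L_2(U,\cdot)$. Initial data are $\mcF_0$-measurable. By
$\mcX$ we denote the Banach space of adapted processes in
$L^2(\Omega;C([0,T];H))$, with
$\|X\|_\mcX^2=\E\sup_{t\le T}\|X_t\|_H^2$. Unless stated otherwise,
constants $C$ depend only on $\mcO$, $T$ and $B$.

\section{Stochastic variational inequalities}\label{sec:SVI}

Let $B:[0,T]\times H\times\Omega\to L_2(U,H)$ be progressively measurable
and assume that, for some $L>0$ and all $(t,\omega)$,
\begin{equation}\label{eq:B}
\begin{aligned}
\|B(t,v)-B(t,w)\|^2_{L_2(U,H)}&\le L\|v-w\|_H^2&&\forall v,w\in H,\\
\|B(t,v)\|^2_{L_2(U,L^2)}&\le L(1+\|v\|_2^2)&&\forall v\in L^2.
\end{aligned}
\end{equation}
Let $\mcM$ be the space of finite signed Radon measures on $\mcO$. We
write $v\in L^{m+1}\cap H$, or $v\in\mcM\cap H$, if $v\in H$ acts on
$C^1_c(\mcO)$ by integration against such a function or measure. The
energy $\vp:H\to[0,\infty]$ is
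\[
\vp(v):=\begin{cases}
\frac1{m+1}\|v\|_{m+1}^{m+1}&\text{if }m>0\text{ and }v\in L^{m+1}\cap H,\\
|v|(\mcO)&\text{if }m=0\text{ and }v\in\mcM\cap H,\\
+\infty&\text{otherwise.}
\end{cases}
\]
By duality (Lemma \ref{lem:energy} in Appendix \ref{app:norms}), $\vp$ is
convex and lower-semicontinuous, and
\begin{equation}\label{eq:heat}
\vp(P_sv)\le\vp(v)\qquad\forall v\in H,\ s>0.
\end{equation}
The inequality $\frac1{m+1}(|a|^{m+1}-|b|^{m+1})\le(1+|a|)|a-b|$ for real
$a,b$ gives
\begin{equation}\label{eq:loclip}
\vp(v)-\vp(u)\le C(1+\|v\|_2)\|v-u\|_2\qquad\forall u,v\in L^2 .
\end{equation}

We call $(Z,G)$ a \emph{test pair} if $G\in L^2([0,T]\times\Omega;H)$ is
progressively measurable, $Z\in\mcX\cap L^2([0,T]\times\Omega;L^2)$ and
\[
Z_t=Z_0+\int_0^tG_r\,dr+\int_0^tB(r,Z_r)\,dW_r\qquad\forall t\in[0,T].
\]
Then $\vp(Z)\in L^1([0,T]\times\Omega)$, by \eqref{eq:loclip} with $u=0$.

\begin{defn}[{\cite[Definition 1]{GR15}}]\label{def:SVI}
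A process $X\in\mcX$ is an \emph{SVI solution} to \eqref{eq:SFDE} with
initial datum $x_0\in L^2(\Omega;H)$ if
\begin{enumerate}
\item $\vp(X)\in L^1([0,T]\times\Omega)$;
\item there is $K>0$ such that, for all test pairs $(Z,G)$ and all
$t\in[0,T]$,
\begin{equation}\label{eq:SVI}
\begin{aligned}
&\E\|X_t-Z_t\|_H^2+2\E\int_0^t\vp(X_r)\,dr
\le\E\|x_0-Z_0\|_H^2+2\E\int_0^t\vp(Z_r)\,dr\\
&\qquad-2\E\int_0^t(G_r,X_r-Z_r)_H\,dr+K\,\E\int_0^t\|X_r-Z_r\|_H^2\,dr.
\end{aligned}
\end{equation}
\end{enumerate}
\end{defn}

The following is \cite[Theorem 3]{GR15}, with the supremum in the
stability estimate moved inside the expectation.

\begin{thm}\label{thm:SVI}
Assume \eqref{eq:B}. For every $x_0\in L^2(\Omega;H)$, equation
\eqref{eq:SFDE} has exactly one SVI solution $X$, and $X$ is the limit
solution of \cite{GT14}. If $Y$ is the SVI solution with initial datum
$y_0\in L^2(\Omega;H)$, then
\begin{equation}\label{eq:stability}
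\E\sup_{t\in[0,T]}\|X_t-Y_t\|_H^2\le C\,\E\|x_0-y_0\|_H^2 .
\end{equation}
\end{thm}

\subsection{The approximating equation}

For $\la>0$ and $v\in H$ let
\begin{equation}\label{eq:moreau}
\vp_\la(v):=\min_{u\in H}\Big\{\vp(u)+\frac1{2\la}\|v-u\|_H^2\Big\},
\qquad A_\la v:=\frac{v-R_\la v}{\la},
\end{equation}
where $R_\la v$ is the minimizer. We recall (Appendix \ref{app:MY}) that
$A_\la=\nabla\vp_\la$ is Lipschitz on $H$, that
$A_\la v\in\partial\vp(R_\la v)$, that $\vp_\la\uparrow\vp$ as
$\la\downarrow0$, and that
\begin{equation}\label{eq:convex}
(A_\la v,z-v)_H\le\vp_\la(z)-\vp_\la(v)\qquad\forall v,z\in H.
\end{equation}
For $x\in L^2(\Omega;H)$ let $X^{\la,x}\in\mcX$ be the solution of the
Lipschitz equation
\begin{equation}\label{eq:approx}
X^{\la,x}_t=x-\int_0^tA_\la X^{\la,x}_r\,dr
+\int_0^tB(r,X^{\la,x}_r)\,dW_r .
\end{equation}

\begin{lem}\label{lem:resolvent}
If $v\in L^2$, then $\la\|A_\la v\|_2\le\|v\|_2$ and
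$(A_\la v,v)_2\ge\la\|A_\la v\|_2^2$.
\end{lem}

\begin{proof}
Write $v=u+w$ with $u=R_\la v$ and $w=\la A_\la v$. Since
$w/\la\in\partial\vp(u)$, \eqref{eq:heat} gives
$(w,u-P_su)_H\ge\la(\vp(u)-\vp(P_su))\ge0$. After division by $s$ this
reads
\[
\sum_jc_j(s)\,u_jw_j\ge0,\qquad
c_j(s):=\frac{1-e^{-s\alpha_j}}{s\alpha_j}\in(0,1].
\]
Hence $\sum_jc_j(s)(u_j^2+w_j^2)\le\sum_jc_j(s)v_j^2\le\|v\|_2^2$. All
these series converge absolutely, because $c_j(s)\le(s\alpha_j)^{-1}$. As
$s\downarrow0$ we have $c_j(s)\to1$, and Fatou's lemma yields
\[
\|u\|_2^2+\|w\|_2^2\le\|v\|_2^2 .
\]
Thus $\|w\|_2\le\|v\|_2$ and $(u,w)_2\ge0$, that is,
$(w,v)_2\ge\|w\|_2^2$.
\end{proof}

This leads to the main estimate.

\begin{lem}\label{lem:gap}
Let $y\in L^2(\Omega;L^2)$, $\la>0$ and $Y=X^{\la,y}$. Then
$(Y,-A_\la Y)$ is a test pair, and
\[
\E\int_0^T(\vp-\vp_\la)(Y_r)\,dr\le C\sqrt\la\,(1+\E\|y\|_2^2).
\]
\end{lem}

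\begin{proof}
By Lemma \ref{lem:resolvent} and \eqref{eq:B}, both coefficients of
\eqref{eq:approx} have linear growth in $L^2$. So the Picard iterates
$Y^n$, starting from $Y^0\equiv y$, take values in $L^2$, and
$b_n(t):=1+\E\|Y^n_t\|_2^2$ satisfies
\[
b_{n+1}(t)\le3b_0+C_\la\int_0^tb_n(r)\,dr,\qquad C_\la:=3(T\la^{-2}+L).
\]
By induction $b_n(t)\le3b_0e^{C_\la t}$. Since $Y^n\to Y$ in $\mcX$,
Fatou's lemma gives $\sup_{t\le T}\E\|Y_t\|_2^2<\infty$. Therefore
$(Y,-A_\la Y)$ is a test pair, and both integrals in \eqref{eq:approx}
exist in $L^2$. It\^o's formula in the Hilbert space $L^2$ and Lemma
\ref{lem:resolvent} now give
\[
\E\|Y_t\|_2^2+2\la\,\E\int_0^t\|A_\la Y_r\|_2^2\,dr
\le\E\|y\|_2^2+L\int_0^t(1+\E\|Y_r\|_2^2)\,dr .
\]
By Gronwall's lemma the left hand side is at most $C(1+\E\|y\|_2^2)$,
with $C$ independent of $\la$. The claim follows because, by
\eqref{eq:moreau} and \eqref{eq:loclip}, every $v\in L^2$ satisfies
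\begin{align*}
(\vp-\vp_\la)(v)\le\vp(v)-\vp(R_\la v)
&\le C(1+\|v\|_2)\,\la\|A_\la v\|_2\\
&\le C\sqrt\la\,\big(1+\|v\|_2^2+\la\|A_\la v\|_2^2\big).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{thm:SVI}}

For $\la>0$ and $y\in L^2(\Omega;L^2)$ set
\[
\ve(\la,y):=\E\|x_0-y\|_H^2+\sqrt\la\,(1+\E\|y\|_2^2).
\]
Since $L^2(\Omega;L^2)$ is dense in $L^2(\Omega;H)$, choosing first $y$
and then $\la$ shows that
\begin{equation}\label{eq:inf}
\inf_{\la,y}\ve(\la,y)=0 .
\end{equation}

\textbf{Step 1:} Convergence.

Let $0<\mu\le\la$. Adding \eqref{eq:convex} for $\mu$ and for $\la$, and
using $\vp_\la(v)\le\vp_\mu(v)$, we get
\[
-(A_\mu v-A_\la w,v-w)_H\le(\vp_\mu-\vp_\la)(w)\qquad\forall v,w\in H.
\]
Let $x,y\in L^2(\Omega;H)$ and $D=X^{\mu,x}-X^{\la,y}$. By It\^o's
formula and \eqref{eq:B},
\[
\|D_t\|_H^2\le\|x-y\|_H^2+2\int_0^t(\vp_\mu-\vp_\la)(X^{\la,y}_r)\,dr
+L\int_0^t\|D_r\|_H^2\,dr+M_t,
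\]
where $M$ is a continuous local martingale with $M_0=0$ and
$[M]_t\le4L\int_0^t\|D_r\|_H^4\,dr$. The Burkholder--Davis--Gundy and
Young inequalities give
\[
\E\sup_{s\le t}|M_s|\le\frac12\E\sup_{s\le t}\|D_s\|_H^2
+C\,\E\int_0^t\|D_r\|_H^2\,dr .
\]
Hence, by Gronwall's lemma,
\begin{equation}\label{eq:cauchy}
\|X^{\mu,x}-X^{\la,y}\|_\mcX^2\le C\,\E\|x-y\|_H^2
+C\,\E\int_0^T(\vp_\mu-\vp_\la)(X^{\la,y}_r)\,dr .
\end{equation}
Write $X^\mu=X^{\mu,x_0}$. If $y\in L^2(\Omega;L^2)$, then
$\vp_\mu\le\vp$ and Lemma \ref{lem:gap} show that
\[
\|X^\mu-X^{\la,y}\|_\mcX^2\le C\ve(\la,y)\qquad\forall\mu\le\la .
\]
By \eqref{eq:inf}, the family $X^\mu$ is Cauchy in $\mcX$ as
$\mu\downarrow0$. Let $X$ be its limit. For $\mu=\la$ the last term of
\eqref{eq:cauchy} vanishes, so the limits obtained in this way satisfy
\eqref{eq:stability}.

\medskip
\textbf{Step 2:} Existence.

Let $(Z,G)$ be a test pair. It\^o's formula, \eqref{eq:convex},
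$\vp_\mu\le\vp$ and \eqref{eq:B} give
\begin{equation}\label{eq:SVI-approx}
\begin{aligned}
&\E\|X^\mu_t-Z_t\|_H^2+2\E\int_0^t\vp_\mu(X^\mu_r)\,dr
\le\E\|x_0-Z_0\|_H^2+2\E\int_0^t\vp(Z_r)\,dr\\
&\qquad-2\E\int_0^t(G_r,X^\mu_r-Z_r)_H\,dr
+L\,\E\int_0^t\|X^\mu_r-Z_r\|_H^2\,dr.
\end{aligned}
\end{equation}
Let $\mu\downarrow0$, using the lower bound \eqref{eq:liminf} for the
term with $\vp_\mu$ and Step 1 for the others. This is \eqref{eq:SVI}
with $K=L$. Test pairs exist by Lemma \ref{lem:gap}, and the right hand
side of \eqref{eq:SVI} is finite for each of them. Hence
$\vp(X)\in L^1([0,T]\times\Omega)$.

\medskip
\textbf{Step 3:} Uniqueness.

Let $\tilde X$ be any SVI solution with initial datum $x_0$ and constant
$K$. For $y\in L^2(\Omega;L^2)$ take the test pair $Z=X^{\la,y}$,
$G=-A_\la Z$. Since \eqref{eq:convex} holds on all of $H$,
\[
-(G_r,\tilde X_r-Z_r)_H\le\vp(\tilde X_r)-\vp_\la(Z_r).
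\]
We insert this in \eqref{eq:SVI} and cancel the finite term
$2\E\int_0^t\vp(\tilde X_r)\,dr$, which leaves
\[
\E\|\tilde X_t-Z_t\|_H^2\le\E\|x_0-y\|_H^2
+2\E\int_0^t(\vp-\vp_\la)(Z_r)\,dr
+K\int_0^t\E\|\tilde X_r-Z_r\|_H^2\,dr .
\]
By Lemma \ref{lem:gap} and Gronwall's lemma,
$\E\|\tilde X_t-X^{\la,y}_t\|_H^2\le Ce^{KT}\ve(\la,y)$. This applies to
$X$ as well, so \eqref{eq:inf} gives $\tilde X_t=X_t$ a.s.\ for each $t$.
Both processes are continuous, hence $\tilde X=X$.

\medskip
\textbf{Step 4:} Identification with the limit solution.

We recall the notions of \cite[Definitions 4.3 and 4.5]{GT14}, for the
Gelfand triple $V=L^2\subseteq H\subseteq V^*$. The solution constructed
there for $y\in L^2(\Omega;L^2)$ is a process
$Y\in\mcX\cap L^2([0,T]\times\Omega;V)$ with
\[
Y_t=y-\int_0^t\zeta_r\,dr+\int_0^tB(r,Y_r)\,dW_r\quad\text{in }V^*,
\]
where $\zeta_r(z)=\int_\mcO w_rz\,dx$ for $z\in V$, with
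$w_r\in|Y_r|^{m-1}Y_r$ a.e. The limit solution is the limit in $\mcX$ of
these processes as $y\to x_0$ in $L^2(\Omega;H)$.

We have $\|\zeta_r\|_{V^*}\le C(1+\|Y_r\|_2)$ and, by pointwise
convexity, $\zeta_r(z-Y_r)\le\vp(z)-\vp(Y_r)$ for $z\in V$. So It\^o's
formula \eqref{eq:ito}, applied to $Y-Z$ for a test pair $(Z,G)$, shows
that $Y$ satisfies \eqref{eq:SVI} with $K=L$. Also $\vp(Y)$ is integrable
by \eqref{eq:loclip}. Thus $Y$ is the SVI solution with initial datum
$y$, and by \eqref{eq:stability} it tends to $X$ as $y\to x_0$. \qed

\begin{rem}
If $x_0\in L^2(\Omega;L^2)$, then Step 1 with $y=x_0$ gives the rate
\[
\E\sup_{t\in[0,T]}\|X_t-X^\la_t\|_H^2\le C\sqrt\la\,(1+\E\|x_0\|_2^2).
\]
\end{rem}

\section{Regularity and strong solutions}\label{sec:strong}

We turn to the equation
\begin{equation}\label{eq:linear}
\begin{aligned}
dX_t&\in\Delta(|X_t|^{m-1}X_t)\,dt+\sum_{k=1}^\infty g^kX_t\,d\beta^k_t,\\
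X_0&=x_0,
\end{aligned}
\end{equation}
where $U=\ell^2$, $W=(\beta^k)$ is a sequence of independent Brownian
motions, and $\sum_k\|g^k\|^2_{C^1(\bar\mcO)}<\infty$. Multiplication by
$g\in C^1(\bar\mcO)$ has norm at most $C\|g\|_{C^1(\bar\mcO)}$ on
$H^1_0$, hence on $H$. So the linear map $B$ given by
$B(v)a=\sum_ka_kg^kv$, $a\in\ell^2$, satisfies \eqref{eq:B} for some $L$.
We put $\kappa:=\sum_k\|g^k\|_\infty^2$. (Generalized) strong solutions
are defined in Appendix \ref{app:strong}.

\begin{thm}\label{thm:strong}
Let $x_0\in L^2(\Omega;H)$.
\begin{enumerate}
\item Equation \eqref{eq:linear} has exactly one generalized strong
solution $(X,\eta)$. For all $t\in(0,T]$,
\[
t\,\E\vp(X_t)+\E\int_0^tr\|\eta_r\|_H^2\,dr\le C\,\E\|x_0\|_H^2 .
\]
\item If $\E\vp(x_0)<\infty$, then $(X,\eta)$ is the unique strong
solution. For all $t\in[0,T]$,
\[
\E\vp(X_t)+\E\int_0^t\|\eta_r\|_H^2\,dr\le e^{m\kappa t}\,\E\vp(x_0).
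\]
\end{enumerate}
The process $X$ is the SVI solution, and thus the limit solution of
\cite{GT14}.
\end{thm}

This contains \cite[Theorem 4]{GR15}; see Remark \ref{rem:constant} for
the form of the bound in (ii).

\subsection{An energy inequality for the approximating equation}

We first estimate the effect on $\vp_\la$ of one increment of the noise.

\begin{lem}\label{lem:increment}
For $v\in H$ and $\la,h>0$,
\[
\E\,\vp_\la\Big(v+\sum_k\beta^k_hg^kv\Big)
\le(1+m\kappa h+6\kappa^2h^2)\,\vp_\la(v)
+\frac{\la Lh}2\|A_\la v\|_H^2 .
\]
\end{lem}

\begin{proof}
The series converges in $L^2(\Omega;H)$. By Fatou's lemma it suffices to
bound $\E\vp_\la((1+\xi)v)$ for the partial sums
$\xi=\sum_{k\le n}\beta^k_hg^k\in C^1(\bar\mcO)$. Write $v=u+w$ with
$u=R_\la v$ and $w=\la A_\la v$. The competitor $(1+\xi)u$ in
\eqref{eq:moreau} gives
\begin{equation}\label{eq:competitor}
\vp_\la((1+\xi)v)\le\int_\mcO|1+\xi|^{m+1}d\nu
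+\frac1{2\la}\|(1+\xi)w\|_H^2 ,
\end{equation}
where $\nu=\frac1{m+1}|u|^{m+1}dx$ if $m>0$ and $\nu=|u|$ if $m=0$. In
both cases $\nu(\mcO)=\vp(u)$.

For real $a$, Young's inequality and $|1+a|\le1+a+2a^4$ imply
\[
|1+a|^{m+1}\le(1-m)|1+a|+m(1+a)^2\le1+(1+m)a+ma^2+2a^4 .
\]
Each $\xi(x)$ is a centered Gaussian variable of variance at most
$\kappa h$. So the integral in \eqref{eq:competitor} has expectation at
most $(1+m\kappa h+6\kappa^2h^2)\vp(u)$. Moreover,
\[
\E\|(1+\xi)w\|_H^2=\|w\|_H^2+h\sum_{k\le n}\|g^kw\|_H^2
\le(1+Lh)\|w\|_H^2 .
\]
Since $\vp(u)+\frac1{2\la}\|w\|_H^2=\vp_\la(v)$, the claim follows.
\end{proof}

\begin{lem}\label{lem:dissipation}
Let $0<\la\le1/L$ and $X^\la=X^{\la,x_0}$. For $0\le s\le t\le T$,
\begin{equation}\label{eq:dissipation}
\E\vp_\la(X^\la_t)+\Big(1-\frac{\la L}2\Big)
\E\int_s^t\|A_\la X^\la_r\|_H^2\,dr
\le e^{m\kappa(t-s)}\,\E\vp_\la(X^\la_s).
\end{equation}
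\end{lem}

\begin{proof}
Write $Y=X^\la$. The functions $f(t)=\E\vp_\la(Y_t)$ and
$a(t)=\E\|A_\la Y_t\|_H^2$ are continuous. Fix $t<T$ and let
$h\downarrow0$; the $O$-terms below may depend on $\la$ and $x_0$. We
split $Y_{t+h}=\Xi+\rho$, where
\begin{align*}
\Xi&=Y_t+\sum_k(\beta^k_{t+h}-\beta^k_t)g^kY_t,\\
\rho&=-\int_t^{t+h}A_\la Y_r\,dr+\int_t^{t+h}B(Y_r-Y_t)\,dW_r .
\end{align*}
By \eqref{eq:approx}, $\E\|Y_r-Y_t\|_H^2=O(h)$ uniformly in
$r\in[t,t+h]$, and so $\E\|\rho\|_H^2=O(h^2)$. We use \eqref{eq:convex},
the Lipschitz continuity of $A_\la$, and the fact that the stochastic
integral in $\rho$ has conditional mean zero given $\mcF_t$. They give
\begin{align*}
f(t+h)-\E\vp_\la(\Xi)\le\E(A_\la Y_{t+h},\rho)_H
&=\E(A_\la Y_t,\rho)_H+O(h^{3/2})\\
&=-h\,a(t)+O(h^{3/2}).
\end{align*}
The increments in $\Xi$ are independent of $\mcF_t$, so Lemma
\ref{lem:increment} applies to $\E\vp_\la(\Xi)$ after conditioning. With
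$c=1-\la L/2$ we obtain
\[
\limsup_{h\downarrow0}\frac{f(t+h)-f(t)}h\le m\kappa f(t)-c\,a(t).
\]
Thus the continuous function
$e^{-m\kappa t}f(t)+c\int_0^te^{-m\kappa r}a(r)\,dr$ has nonpositive
upper right derivative at every $t<T$. It is therefore nonincreasing,
which implies \eqref{eq:dissipation}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:strong}}

By Section \ref{sec:SVI}, $X^\la$ converges in $\mcX$ to the SVI solution
$X$. In particular $X_0=x_0$.

\medskip
\textbf{Step 1:} Existence in (i).

Since $B(0)=0$, we may take $Z=G=0$ in \eqref{eq:SVI-approx}. Gronwall's
lemma then gives $\int_0^T\E\vp_\la(X^\la_s)\,ds\le C\E\|x_0\|_H^2$.
Integrating \eqref{eq:dissipation} over $s\in[0,t]$, we find
\begin{equation}\label{eq:weighted}
t\,\E\vp_\la(X^\la_t)+\Big(1-\frac{\la L}2\Big)
\E\int_0^tr\|A_\la X^\la_r\|_H^2\,dr\le C\,\E\|x_0\|_H^2 .
\end{equation}
Let $\mcH$ be the Hilbert space of progressively measurable $H$-valued
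processes that are square integrable for $r\,dr\otimes\PP$. By
\eqref{eq:weighted}, along a sequence $\la\downarrow0$,
\[
-A_\la X^\la\rightharpoonup\eta\quad\text{and}\quad
R_\la X^\la=X^\la-\la A_\la X^\la\to X\qquad\text{in }\mcH .
\]
Since $A_\la X^\la\in\partial\vp(R_\la X^\la)$, strong-weak closedness
(Appendix \ref{app:MY}) gives $\eta\in-\partial\vp(X)$ a.e. For
$0<\tau\le t$, passing to the weak limit in $L^2(\Omega;H)$ in the
increments of \eqref{eq:approx} yields
\begin{equation}\label{eq:tau}
X_t=X_\tau+\int_\tau^t\eta_r\,dr+\int_\tau^tB(X_r)\,dW_r .
\end{equation}
By continuity this holds a.s.\ for all $t\in[\tau,T]$, so $(X,\eta)$ is a
generalized strong solution. The bound in (i) follows from
\eqref{eq:weighted}, \eqref{eq:liminf} and weak lower-semicontinuity of
the norm.

\medskip
\textbf{Step 2:} Existence in (ii).

Take $s=0$ in \eqref{eq:dissipation} and use $\vp_\la(x_0)\le\vp(x_0)$.
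The same passage to the limit gives
\[
\E\vp(X_t)+\E\int_\tau^t\|\eta_r\|_H^2\,dr\le e^{m\kappa t}\,\E\vp(x_0)
\qquad\forall\,0<\tau\le t .
\]
It remains to let $\tau\downarrow0$, first here and then in
\eqref{eq:tau}.

\medskip
\textbf{Step 3:} Uniqueness.

Let $(\tilde X,\tilde\eta)$ be another generalized strong solution.
It\^o's formula on $[\tau,t]$, monotonicity of $\partial\vp$ and
Gronwall's lemma give
\[
\E\|X_t-\tilde X_t\|_H^2\le e^{LT}\,\E\|X_\tau-\tilde X_\tau\|_H^2 .
\]
The right hand side tends to $0$ as $\tau\downarrow0$, by dominated
convergence. So $\tilde X=X$, and then $\tilde\eta=\eta$ a.e.\ by
\eqref{eq:tau}. This also covers strong solutions, since they are
generalized strong solutions. \qed

\begin{rem}\label{rem:constant}
In \cite[Theorem 4]{GR15} the bound in (ii) is stated as $\E\vp(x_0)+C$,
while the proof there derives $C\,\E\vp(x_0)$. Our bound implies both,
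the former with $C=(e^{m\kappa T}-1)\E\vp(x_0)$, which is zero for $m=0$.

For $m>0$ the additive constant must in general depend on $x_0$. To see
this, take a single constant coefficient $g$ with $g^2>2\alpha_1$, let
$x_0=ne_1$, put $\mathcal E_t=\exp(g\beta^1_t-g^2t/2)$ and fix $t>0$. If
$m=1$, then $X_t=e^{-\alpha_1t}\mathcal E_tx_0$ and
$\E\vp(X_t)=e^{(g^2-2\alpha_1)t}\vp(x_0)$. If $0<m<1$, then
\eqref{eq:SVI} with $Z=\mathcal Ex_0$, $G=0$ gives
$\E\|X_t/n-\mathcal E_te_1\|_H^2=O(n^{m-1})$, so that
$\liminf_n\E\vp(X_t)/\vp(x_0)\ge\E\mathcal E_t^{m+1}>1$ by Fatou's lemma.
In both cases $\E\vp(X_t)-\vp(x_0)\to\infty$ as $n\to\infty$.
\end{rem}

\appendix

\section{Strong solutions and It\^o's formula}\label{app:strong}

We use the following notions from \cite[Appendix A]{GR15}.

\begin{defn}
Let $X\in\mcX$ with $X_0=x_0$, and let $\eta$ be a progressively
measurable $H$-valued process with $\eta\in-\partial\vp(X)$,
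$dt\otimes\PP$-a.e. The pair $(X,\eta)$ is a \emph{generalized strong
solution} to \eqref{eq:linear} if, for every $\tau\in(0,T]$, we have
$\eta\in L^2([\tau,T]\times\Omega;H)$ and \eqref{eq:tau} holds a.s.\ for
all $t\in[\tau,T]$. It is a \emph{strong solution} if this is also true
for $\tau=0$.
\end{defn}

Progressive measurability of the drift is no restriction, here or in Step
4 of Section \ref{sec:SVI}. Indeed, the equation makes its time integral
adapted and continuous, and left difference quotients then provide such a
version.

We rely on two standard results. First, let $F:H\to H$ be Lipschitz, let
$B$ satisfy \eqref{eq:B} and let $x\in L^2(\Omega;H)$. Then
$dX=F(X)\,dt+B(t,X)\,dW$, $X_0=x$, has a unique solution in $\mcX$, and
the Picard iterates converge to it in $\mcX$ (cf.\
\cite[Chapter 7]{DPZ}).

The second is It\^o's formula for the squared norm
\cite[Theorem 4.2.5]{PR07}. Let $V\subseteq E\subseteq V^*$ be a Gelfand
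triple of separable Hilbert spaces, and let $dD=a\,dt+b\,dW$ with
$D_0\in L^2(\Omega;E)$. Assume that $D$, $a$, $b$ are progressively
measurable and square integrable on $[0,T]\times\Omega$ with values in
$V$, $V^*$, $L_2(U,E)$, respectively. Then
$D\in L^2(\Omega;C([0,T];E))$ and
\begin{equation}\label{eq:ito}
\|D_t\|_E^2=\|D_0\|_E^2
+\int_0^t\big(2a_r(D_r)+\|b_r\|^2_{L_2(U,E)}\big)dr
+2\int_0^t(D_r,b_r\,dW_r)_E,
\end{equation}
where the last term is a martingale. Except in the comparison with
\cite{GT14}, we need only the elementary case $V=E$.

\section{Moreau--Yosida approximation}\label{app:MY}

Let $\vp:H\to[0,\infty]$ be convex and lower-semicontinuous with
$\vp(0)=0$, and let $\sigma$ be a finite measure on some measurable
space. The following facts can be found in \cite[Chapitre II]{B73}.
\begin{enumerate}
\item The minimum in \eqref{eq:moreau} is attained at a unique point
$R_\la v$, and $A_\la v\in\partial\vp(R_\la v)$.
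\item The function $\vp_\la$ is convex and differentiable, its gradient
$A_\la$ is $\la^{-1}$-Lipschitz, and $\vp_\la\uparrow\vp$ pointwise as
$\la\downarrow0$.
\item If $u^n\to u$ strongly and $a^n\rightharpoonup a$ weakly in
$L^2(\sigma;H)$, with $a^n\in\partial\vp(u^n)$ a.e., then
$a\in\partial\vp(u)$ a.e.
\end{enumerate}
Since $\vp_\la(0)=0$ and $A_\la0=0$, (ii) shows that
$v\mapsto\int\vp_\la(v)\,d\sigma$ is finite and continuous on
$L^2(\sigma;H)$. Consequently, if $v^\mu\to v$ in $L^2(\sigma;H)$ as
$\mu\downarrow0$, then
\begin{equation}\label{eq:liminf}
\liminf_{\mu\downarrow0}\int\vp_\mu(v^\mu)\,d\sigma
\ge\sup_{\la>0}\int\vp_\la(v)\,d\sigma=\int\vp(v)\,d\sigma ,
\end{equation}
by $\vp_\mu\ge\vp_\la$ for $\mu\le\la$ and monotone convergence.

\section{\texorpdfstring{$L^{m+1}$ norms on $H^{-1}$}{Lebesgue norms on
the dual Sobolev space}}\label{app:norms}

\begin{lem}\label{lem:energy}
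For every $m\in[0,1]$, the energy $\vp$ of Section \ref{sec:SVI} is
convex and lower-semicontinuous on $H$, and satisfies \eqref{eq:heat}.
\end{lem}

\begin{proof}
Let $q\in[2,\infty]$ be the exponent conjugate to $m+1$, and set
\[
N(v):=\sup\{\langle v,h\rangle:\ h\in C^1_c(\mcO),\ \|h\|_q\le1\},
\qquad v\in H.
\]
The space $C^1_c(\mcO)$ is dense in $L^q$ for $q<\infty$, and in
$C_0(\mcO)$. So the Riesz representation theorems give
$\vp=\frac1{m+1}N^{m+1}$. As a supremum of continuous linear functionals,
$N$ is convex and lower-semicontinuous. Hence so is $\vp$.

Let $h$ be as in the supremum and $f=P_sh$ with $s>0$. By the standard
smoothing and contraction properties of the Dirichlet heat semigroup,
$f\in C^1(\bar\mcO)$, $f=0$ on $\partial\mcO$ and $\|f\|_q\le1$. Choose
$\theta\in C^1(\R)$ with $|\theta(r)|\le|r|$, $\theta(r)=0$ for $|r|\le1$
and $\theta(r)=r$ for $|r|\ge2$. Then $f_n:=\theta(nf)/n\in C^1_c(\mcO)$
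and $\|f_n\|_q\le1$. Moreover $\nabla f_n=\theta'(nf)\nabla f\to\nabla f$
in $L^2$, because $\nabla f=0$ a.e.\ on $\{f=0\}$. Therefore
\[
\langle P_sv,h\rangle=\langle v,f\rangle
=\lim_{n\to\infty}\langle v,f_n\rangle\le N(v).
\]
Taking the supremum over $h$ gives $N(P_sv)\le N(v)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDPR09}
V.~Barbu, G.~Da Prato and M.~R\"ockner,
\emph{Stochastic nonlinear diffusion equations with singular
diffusivity}, SIAM J. Math. Anal. \textbf{41} (2009), 1106--1120.

\bibitem{BR13}
V.~Barbu and M.~R\"ockner,
\emph{Stochastic variational inequalities and applications to the total
variation flow perturbed by linear multiplicative noise},
Arch. Ration. Mech. Anal. \textbf{209} (2013), 797--834.

\bibitem{BRR15}
V.~Barbu, M.~R\"ockner and F.~Russo,
\emph{The stochastic porous media equation in $\R^d$}, arXiv:1312.6234.

\bibitem{BR97}
A.~Bensoussan and A.~R\u{a}\c{s}canu,
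\emph{Stochastic variational inequalities in infinite dimensional
spaces}, Numer. Funct. Anal. Optim. \textbf{18} (1997), 19--54.

\bibitem{B73}
H.~Br\'ezis,
\emph{Op\'erateurs maximaux monotones et semi-groupes de contractions
dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem{DPZ}
G.~Da Prato and J.~Zabczyk,
\emph{Stochastic equations in infinite dimensions}, 2nd ed.,
Cambridge University Press, Cambridge, 2014.

\bibitem{G12}
B.~Gess,
\emph{Strong solutions for stochastic partial differential equations of
gradient type}, J. Funct. Anal. \textbf{263} (2012), 2355--2383.

\bibitem{GR15}
B.~Gess and M.~R\"ockner,
\emph{Singular-degenerate multivalued stochastic fast diffusion
equations}, SIAM J. Math. Anal. \textbf{47} (2015), 4058--4090.
Statements are quoted from arXiv:1501.01544.

\bibitem{GRW24}
B.~Gess, M.~R\"ockner and W.~Wu,
\emph{SVI solutions to stochastic nonlinear diffusion equations on
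general measure spaces}, arXiv:2402.01479.

\bibitem{GT14}
B.~Gess and J.~M.~T\"olle,
\emph{Multi-valued, singular stochastic evolution inclusions},
J. Math. Pures Appl. \textbf{101} (2014), 789--827; arXiv:1112.5672.

\bibitem{GT16}
B.~Gess and J.~M.~T\"olle,
\emph{Stability of solutions to stochastic partial differential
equations}, J. Differential Equations \textbf{260} (2016), 4973--5025;
arXiv:1506.01230.

\bibitem{MSS20}
C.~Marinelli, L.~Scarpa and U.~Stefanelli,
\emph{An alternative proof of well-posedness of stochastic evolution
equations in the variational setting}, arXiv:2009.09700.

\bibitem{N21}
M.~Neu\ss,
\emph{Well-posedness of SVI solutions to singular-degenerate stochastic
porous media equations arising in self-organised criticality},
arXiv:2002.01220.

\bibitem{PR07}
C.~Pr\'ev\^ot and M.~R\"ockner,
\emph{A concise course on stochastic partial differential equations},
Lecture Notes in Math. 1905, Springer, Berlin, 2007.

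\bibitem{RRW07}
J.~Ren, M.~R\"ockner and F.-Y.~Wang,
\emph{Stochastic generalized porous media and fast diffusion equations},
J. Differential Equations \textbf{238} (2007), 118--152.

\end{thebibliography}

\end{document}
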